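\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\Fbar}{\overline{\mathbb F}_p}
\newcommand{\Kbar}{\overline K}
\newcommand{\Kab}{K^{\mathrm{ab}}}
\newcommand{\OO}{\mathcal O}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
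\newcommand{\iter}[2]{#1^{\circ #2}}
\newcommand{\hh}[1]{\widehat h_{#1}}
\newcommand{\wt}{\widetilde}

\title[The Bogomolov property of $\Kab$ for canonical heights]
{An elementary proof of the Bogomolov property of $\Kab$ for canonical heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of a theorem of Ferraguti and Pagano: if a rational
map of degree at least $2$ over a number field $K$ is not conjugate to a
power, signed Chebyshev or CM Latt\`es map, then only finitely many points of
$\P^1(\Kab)$ have sufficiently small canonical height. The proof uses neither
equidistribution nor the classification of invariant curves.

The box principle turns an infinite sequence of small abelian points into an
invariant curve whose reduction modulo $p$ contains the diagonal more than
once. Comparing two Taylor coefficients along the diagonal then gives an
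invariant differential for the reduced map, and for large $p$ only power,
Chebyshev and Latt\`es maps have one.
\end{abstract}
\maketitle

\section{Introduction and statements}\label{sec:intro}

The aim of this note is to prove by elementary means the theorem of
Ferraguti--Pagano \cite{FP26} on abelian points of small canonical height.
Their result is the dynamical counterpart of the lower bounds of
Amoroso--Dvornicich and Amoroso--Zannier \cite{AD00,AZ00} for the Weil height.

We first set up the notation. Throughout, $K$ is a number field with algebraic
closure $\Kbar$, absolute Galois group $G_K$ and maximal abelian extension
$\Kab$, and $f\in K(z)$ has degree $d\geq2$ and canonical height $\hh f$. The
Chebyshev polynomial $C_d$ is defined by $C_d(z+z^{-1})=z^d+z^{-d}$. One calls
$f$ a \emph{Latt\`es map} if $f\circ\pi=\pi\circ\theta$ for an elliptic curve
$E/\Kbar$ and nonconstant morphisms $\theta\colon E\to E$ and
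$\pi\colon E\to\P^1$. It is a \emph{CM Latt\`es map} if $E$ can be taken to
have complex multiplication, and a \emph{non-CM Latt\`es map} otherwise.

\begin{definition}
The \emph{exceptional} maps are the Latt\`es maps and the $\Kbar$-conjugates
of $z^{\pm d}$ and $\pm C_d$. The \emph{strongly exceptional} maps are the
exceptional ones other than the non-CM Latt\`es maps.
\end{definition}

\begin{theorem}[{Ferraguti--Pagano \cite[Theorem~1.2]{FP26}}]\label{thm:main}
Suppose that $f\in K(z)$ has degree $d\geq2$ and is not strongly exceptional.
Then, for some $\varepsilon>0$, the set
\[
 \{P\in\P^1(\Kab):\hh f(P)<\varepsilon\}
\]
is finite. In particular, $f$ has only finitely many preperiodic points in
$\P^1(\Kab)$.
\end{theorem}

The last assertion holds because $\hh f$ vanishes at preperiodic points. We
refer to \cite{FP26} for the consequences of Theorem~\ref{thm:main}, which
include the conjecture of Andrews--Petsche \cite{AP20}.

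Before \cite{FP26}, Dvornicich--Zannier \cite{DZ07} had treated cyclotomic
preperiodic points of polynomials, and Looper \cite{Loo21} had proved
Theorem~\ref{thm:main} for a class of polynomials with a superattracting cycle
and a place of bad reduction.

The proof in \cite{FP26} rests on Yuan's equidistribution theorem \cite{Yua08}
on Berkovich spaces. For nonexceptional maps it also needs Pakovich's
classification of $(f,f)$-periodic curves, and theorems of Pakovich and
Beaumont on the maps commuting with iterates. For Latt\`es maps it needs the
Bogomolov conjecture for $E\times E$ and Serre's open image theorem. None of
these results is used here.

Ji--Song--Xie \cite{JSX26} proved the Andrews--Petsche conjecture
independently, in all dimensions. Starting from small abelian points with
bounded ramification, they use equidistribution to build a correspondence
lifting Frobenius, compose it repeatedly with its transpose to form a quotient,
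and conclude with a theorem on commuting endomorphisms. G.-R.~Zhang
\cite{Zha26} adapted their method to moduli spaces of polynomials, where he also
considers correspondences that reduce to the diagonal.

\subsection*{Structure of the proof}
Assume that there is an infinite sequence of abelian points with heights
tending to zero, and fix a place $v$ with $K_v=\Q_p$ and $p$ large.

The first step produces an $(f,f)$-preperiodic curve $C$, other than the
diagonal, whose reduction contains the graph of $x\mapsto x^q$ with $q=1$ or
$q=p$ (Proposition~\ref{prop:curve}). Here we follow the plan of \cite{FP26}:
we pair each point with a conjugate satisfying a congruence as in
\cite{AD00,AZ00}, and take the Zariski closure of the small pairs. In place of
equidistribution we use one auxiliary polynomial, found by the box principle in
a basis due to Baker \cite{Bak06} (Lemma~\ref{lem:aux}).

The second step is the main simplification. We make no attempt to describe $C$.
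If $q=1$ we add the diagonal to its orbit, and if $q=p$ we compose its orbit
with the transpose, as in \cite{JSX26} but only once. Either way we get an
invariant curve that contains the diagonal with multiplicity one in
characteristic zero and with multiplicity $r\geq2$ in characteristic $p$. The
quotient of the two leading coefficients along the diagonal is a differential of
weight $r-1$ invariant under the reduction of $f$ (Lemma~\ref{lem:diagonal}).
As in Buium's work \cite{Bui05}, this forces $f$ to be exceptional; we include
the proof (Lemma~\ref{lem:nodiff}).

Finally, for a non-CM Latt\`es map the same curve $C$ yields a $G_K$-stable
subgroup of order $p$ of the elliptic curve, which cannot exist for large $p$.

Besides textbook facts on heights and elliptic curves, we use the local
Kronecker--Weber theorem and the two classical results stated as
Theorems~\ref{thm:milnor} and~\ref{thm:irred}.

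\section{Preliminaries}\label{sec:prelim}

Let $h$ be the absolute logarithmic Weil height. By \cite[Chapter~3]{Sil07},
$\hh f$ is the only function on $\P^1(\Kbar)$ such that
\begin{equation}\label{eq:height}
 \hh f\circ f=d\,\hh f,\qquad \abs{\hh f-h}\leq c_f
\end{equation}
for some constant $c_f$; it is nonnegative and $G_K$-invariant. A \emph{small
abelian sequence} is a sequence of distinct points $P_i\in\P^1(\Kab)$ with
$\hh f(P_i)\to0$. Theorem~\ref{thm:main} says that none exists. Since
$\Kab\subseteq L^{\mathrm{ab}}$ for every finite extension $L/K$, in proving it
we are free to enlarge $K$, and hence to conjugate $f$ over $\Kbar$.

Given a place $v$ of $K$ above a prime $p$, we fix an embedding
$\Kbar\hookrightarrow\overline{\Q}_p$ inducing it. We write $\abs{\cdot}$ for
the resulting absolute value, with $\abs p=p^{-1}$, and $\OO\subset\Kbar$ for
its valuation ring, and we put $\OO_v=\OO\cap K$. Reduction to the residue field
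$\Fbar$ is denoted by a tilde. A polynomial is \emph{integral} if its
coefficients lie in $\OO$, and \emph{primitive} if moreover its reduction is
nonzero. By Gauss's lemma, if $A$ is primitive and $AB$ is integral, then $B$ is
integral. For $\mathbf x\in\Kbar^2$ let
$\norm{\mathbf x}=\max(\abs{x_0},\abs{x_1})$, and for a multihomogeneous form
$H$ on $(\P^1)^m$ let
\[
 \norm H(P_1,\ldots,P_m)=\abs{H(\mathbf x_1,\ldots,\mathbf x_m)},
\]
where $\mathbf x_j$ is a coordinate vector of $P_j$ with
$\norm{\mathbf x_j}=1$.

The map $f$ has \emph{good reduction} at $v$ if it is given by a pair
$F=(F_0,F_1)$ of forms of degree $d$ over $\OO_v$ whose reductions have no
common zero in $\P^1(\Fbar)$. This holds for all but finitely many $v$. In that
case $\wt f$ has degree $d$ and $\norm{F(\mathbf x)}=\norm{\mathbf x}^d$.

Curves in $(\P^1)^2$ are taken over $\Kbar$; they are reduced but may be
reducible. The diagonal is denoted by $\Delta$. An \emph{equation} of a curve is
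a squarefree primitive bihomogeneous form $A$ defining it, and $A(x,y)$ denotes
its dehomogenization. The map $(f,f)$ is finite, so it sends irreducible curves
onto irreducible curves. Hence, if a proper closed subset of $(\P^1)^2$ is
\emph{invariant}, that is, mapped into itself by $(f,f)$, then its
one-dimensional components are preperiodic and their union is invariant.

For $q\in\{1,p\}$, let $\Gamma_q$ be the graph of $x\mapsto x^q$ over $\Fbar$.
We say that \emph{the reduction of a curve contains $\Gamma_q$} if its equation
satisfies $\wt A(x,x^q)=0$ in $\Fbar[x]$.

\begin{lemma}\label{lem:lift}
Suppose that the reduction of $C$ contains $\Gamma_q$. For all but finitely many
$\alpha\in\Fbar$ there are $b\in\OO$ and distinct $a_1,\ldots,a_q\in\OO$ such
that each $(a_i,b)$ lies on $C$ and reduces to $(\alpha,\alpha^q)$.
\end{lemma}
\begin{proof}
Let $A$ be an equation of $C$. For all but finitely many $\alpha$ the polynomial
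$\wt A(x,\alpha^q)$ is nonzero. It is divisible by
$x^q-\alpha^q=(x-\alpha)^q$, because $y-x^q$ divides $\wt A(x,y)$. As $A$ is
squarefree and $\Kbar$ has characteristic zero, $A(x,b)$ has simple roots for all
but finitely many $b$; choose such a $b\in\OO$ with $\wt b=\alpha^q$. Up to a
unit, $A(x,b)$ is a product of factors $x-a$ with $\abs a\leq1$ and factors
$1-x/a$ with $\abs a>1$. Reducing this factorization shows that at least $q$
roots reduce to $\alpha$.
\end{proof}

We write $e_f(P)$ for the local degree of $f$ at $P$, and $\mathcal P_f$ for the
postcritical set, that is, the set of critical values of all the iterates of
$f$.

\begin{theorem}[{\cite[Theorems~3.1 and~4.1, Lemma~3.8]{Mil06}}]
\label{thm:milnor}\leavevmode
\begin{enumerate}
\item Suppose that $\mathcal P_f$ is finite and that some function
$\nu\colon\P^1(\Kbar)\to\{1,2,\ldots\}\cup\{\infty\}$, equal to $1$ outside
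$\mathcal P_f$, satisfies $\nu(f(P))=e_f(P)\nu(P)$ for all $P$. Then $f$ is
exceptional.
\item A non-CM Latt\`es map is conjugate to a map $f$ with
$f(x(P))=x(mP+P_0)$, where $x$ is the Weierstrass coordinate on a non-CM
elliptic curve $E$, $m\in\Z$, $m^2=d$ and $P_0\in E[2]$.
\end{enumerate}
\end{theorem}

In (1), the set where $\nu=\infty$ is finite and totally invariant, so it lies
in the exceptional set that \cite{Mil06} removes from the sphere. Milnor works
over $\C$; conjugacies and semiconjugacies of a given degree are solutions of
algebraic conditions over $\Kbar$, so they also exist over $\Kbar$. The second
result we quote is Serre's corollary of Shafarevich's finiteness theorem.

\begin{theorem}[{\cite[Corollary~IX.6.3]{Sil09}}]\label{thm:irred}
If $E/K$ is a non-CM elliptic curve, then for all but finitely many primes $p$
the only $G_K$-stable subgroups of $E[p]$ are $0$ and $E[p]$.
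\end{theorem}

\section{Good reduction and an auxiliary polynomial}\label{sec:aux}

The next lemma is essentially \cite[Lemma~3.2]{FP26}, which is deduced there
from equidistribution. We prove it directly. The forms \eqref{eq:basis} come
from \cite{Bak06}; see \cite{Loo24,Yap24} for their use in higher dimension and
in quantitative equidistribution.

\begin{lemma}\label{lem:aux}
Let $f$ have good reduction at $v$, let $H$ be a primitive multihomogeneous form
on $(\P^1)^m$ with coefficients in $K$, and let $p^{-1}\leq\rho<1$. There are
$\varepsilon>0$ and a nonzero multihomogeneous form $G$ that vanishes at every
$P=(P_1,\ldots,P_m)\in\P^1(\Kbar)^m$ with
\begin{equation}\label{eq:close}
 \max_j\hh f(P_j)<\varepsilon,\qquad
 \norm H(\gamma P)\leq\rho\quad(\gamma\in G_K).
\end{equation}
In particular, for $m=1$ there are only finitely many such $P$.
\end{lemma}
\begin{proof}
Let $(\delta_1,\ldots,\delta_m)$ be the multidegree of $H$, and put
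$\delta=\sum_j\delta_j$ and $\kappa=[K:\Q]$. Take an integer $n$, large in terms
of the data of the lemma, and set $N=d^n$ and $\varepsilon=1/N$.

Write $\iter Fk=(U_k,V_k)$ for $k\geq0$, and consider the $N$ binary forms
\begin{equation}\label{eq:basis}
 \prod_{k=0}^{n-1}U_k^{\,i_k}V_k^{\,d-1-i_k}
 \qquad(0\leq i_0,\ldots,i_{n-1}<d),
\end{equation}
all of degree $N-1$. They are linearly independent. Indeed, after division by
$\prod_kV_k^{d-1}$ they become the functions $\prod_k\iter fk(z)^{i_k}$, which
form a basis of $K(z)$ over $K(\iter fn(z))$ by the tower law. Multiplying one
such form in each of the $m$ pairs of variables, we obtain a set $\mathcal B$ of
$N^m$ linearly independent elements of the module $M$ of forms of multidegree
$(N-1,\ldots,N-1)$ over $\OO_v$.

Let $M_0\subseteq M$ consist of the forms divisible by $H^{n^2}$. The module
$M/M_0$ is torsion-free, hence free, of rank
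$N^m-\prod_j(N-\delta_jn^2)\leq\delta n^2N^{m-1}$. Since
$\#(\OO_v/p^{n^2}\OO_v)\leq p^{\kappa n^2}$, for large $n$ we get
\[
 [M:M_0+p^{n^2}M]\leq p^{\kappa\delta n^4N^{m-1}}<2^{N^m}.
\]
So two of the $2^{N^m}$ subsets of $\mathcal B$ have the same sum modulo
$M_0+p^{n^2}M$. The difference $G$ of these sums is a nonzero combination of the
elements of $\mathcal B$ with coefficients in $\{0,\pm1\}$, and by Gauss's lemma
\begin{equation}\label{eq:G}
 G=H^{n^2}G_1+p^{n^2}G_2\qquad\text{with $G_1,G_2$ integral.}
\end{equation}

Suppose that $P$ satisfies \eqref{eq:close} and $G(P)\neq0$. Choose coordinates
$\mathbf x=(\mathbf x_1,\ldots,\mathbf x_m)$ for $P$ in a finite extension
$L/K$. For a place $w$ of $L$, let $\abs{\cdot}_w$ extend the usual real or
$\ell$-adic absolute value of $\Q$, and put
\[
 R_w=\prod_{j=1}^m\prod_{k=0}^{n-1}\norm{\iter Fk(\mathbf x_j)}_w^{\,d-1}.
\]
Every element of $\mathcal B$ has absolute value at most $R_w$ at $\mathbf x$.
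Therefore $\abs{G(\mathbf x)}_w\leq R_w$ if $w$ is finite, and
$\abs{G(\mathbf x)}_w\leq N^mR_w$ if $w$ is infinite. If $w\mid v$, then
$\abs{\cdot}_w=\abs{\gamma(\cdot)}$ for some $\gamma\in G_K$, and
$R_w=\prod_j\norm{\mathbf x_j}_w^{N-1}$ by good reduction. In this case
\eqref{eq:close} and \eqref{eq:G} give
\[
 \abs{G(\mathbf x)}_w=\norm G(\gamma P)\,R_w\leq\rho^{n^2}R_w.
\]
Now sum the logarithms of these bounds with the weights $[L_w:\Q_w]/[L:\Q]$. The
places above $v$ have total weight at least $1/\kappa$, and
$h(\iter fk(P_j))\leq1+c_f$ for $k<n$ by \eqref{eq:height}. The product formula
yields
\[
 \frac{n^2}{\kappa}\log\frac1\rho
 \leq m\log N+(d-1)\sum_{j,k}h(\iter fk(P_j))
 \leq mn\bigl(\log d+(d-1)(1+c_f)\bigr),
\]
which is false for large $n$.
\end{proof}

\section{Local abelian congruences and a preperiodic curve}\label{sec:local}

In this section $v$ is a place with $K_v=\Q_p$. There are infinitely many such
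places, since infinitely many primes split completely in $K$. Put
$\rho=p^{-1/(p-1)}$. Given a finite abelian extension $L/K$ and $q\in\{1,p\}$,
we say that $\sigma\in\Gal(L/K)$ has \emph{type $q$} if
\begin{equation}\label{eq:type}
 \abs{\sigma a-a^q}\leq\rho\qquad(a\in L\cap\OO).
\end{equation}
The following dichotomy goes back to \cite{AD00,AZ00}; a version with this value
of $\rho$ is used in \cite{Zha26}.

\begin{lemma}\label{lem:congruence}
For every finite abelian extension $L/K$, the group $\Gal(L/K)$ contains an
element of type $p$ or a nontrivial element of type $1$.
\end{lemma}
\begin{proof}
The extension $L\Q_p/\Q_p$ is abelian. By the local Kronecker--Weber theorem
\cite[Theorem~14.2]{Was97}, it is contained in $\Q_p(\zeta)$ for a root of unity
$\zeta$, whose order $n$ we take minimal. The ring of integers of $\Q_p(\zeta)$
is $\Z_p[\zeta]$.

If $p\nmid n$, the automorphism $\tau\colon\zeta\mapsto\zeta^p$ satisfies
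$\tau a\equiv a^p\pmod p$ on $\Z_p[\zeta]$, so $\tau|_L$ has type $p$. If
$p\mid n$, then $L\not\subseteq\Q_p(\zeta^p)$ by minimality, so some
$\tau\in\Gal(\Q_p(\zeta)/\Q_p(\zeta^p))$ is nontrivial on $L$. As
$\tau\zeta/\zeta$ is a $p$-th root of unity, $\abs{\tau\zeta-\zeta}\leq\rho$.
Hence $\abs{\tau a-a}\leq\rho$ on $\Z_p[\zeta]$, and $\tau|_L$ has type $1$.
\end{proof}

\begin{proposition}\label{prop:curve}
Suppose that $f$ has good reduction at $v$ and admits a small abelian sequence.
Then there are $q\in\{1,p\}$ and an irreducible $(f,f)$-preperiodic curve
$C\neq\Delta$ such that the reduction of $\gamma C$ contains $\Gamma_q$ for
every $\gamma\in G_K$.
\end{proposition}
\begin{proof}
Let $(P_i)$ be the sequence, and let $\sigma_i\in\Gal(K(P_i)/K)$ be given by
Lemma~\ref{lem:congruence}. Passing to a subsequence, we may assume that all
$\sigma_i$ have the same type $q$, and that $\sigma_iP_i\neq P_i$ if $q=1$.

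Let $\mathcal S$ be the set of all pairs $(P,\sigma P)$, where $L/K$ is finite
abelian, $P\in\P^1(L)$, and $\sigma\in\Gal(L/K)$ has type $q$. The two entries
of such a pair have the same canonical height. The set $\mathcal S$ is stable
under $(f,f)$ because $f$ is defined over $K$, and under $G_K$ because $L/K$ is
abelian. For $(P,\sigma P)\in\mathcal S$, choose coordinates $\mathbf x=(a,1)$
or $\mathbf x=(1,a)$ for $P$ with $a\in L\cap\OO$. By \eqref{eq:type} we have
$\norm{\sigma\mathbf x}=1$ and, writing $\mathbf x^q=(x_0^q,x_1^q)$,
\begin{equation}\label{eq:congruence}
 \abs{A(\mathbf x,\sigma\mathbf x)-A(\mathbf x,\mathbf x^q)}\leq\rho
\end{equation}
for every integral bihomogeneous form $A$.

We first construct $C$, by the Noetherian argument of \cite[Lemma~2.2]{FP26}.
Let $Z_\varepsilon$ be the Zariski closure of
$\{(P,Q)\in\mathcal S:\hh f(P)<\varepsilon\}$. These closed sets shrink as
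$\varepsilon$ decreases, so they are equal to one set $Z$ for all small
$\varepsilon$. As $(f,f)$ maps $Z_{\varepsilon/d}$ into $Z_\varepsilon$, the set
$Z$ is invariant. By \eqref{eq:congruence}, the form $H=Y_0X_1^q-Y_1X_0^q$
satisfies $\norm H\leq\rho$ on $\mathcal S$, so Lemma~\ref{lem:aux} with $m=2$
gives $Z\neq(\P^1)^2$. Thus some irreducible curve $C\subseteq Z$ contains
infinitely many of the pairs $(P_i,\sigma_iP_i)$, and $C$ is preperiodic. If
$q=1$, then $C\neq\Delta$.

Now fix $\gamma\in G_K$, and let $A$ be an equation of $\gamma C$, with
coefficients in a finite extension $K'/K$. The set $\mathcal S\cap\gamma C$ is
stable under $G_{K'}$, and its first coordinates include infinitely many of the
points $\gamma P_i$. By \eqref{eq:congruence}, the binary form
$H'(\mathbf X)=A(\mathbf X,\mathbf X^q)$ satisfies $\norm{H'}(P)\leq\rho$ for
every $(P,Q)\in\mathcal S\cap\gamma C$. Lemma~\ref{lem:aux}, applied over $K'$
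with $m=1$, shows that $H'$ is not primitive. In other words, the reduction of
$\gamma C$ contains $\Gamma_q$. This also gives $C\neq\Delta$ when $q=p$.
\end{proof}

\section{Small abelian sequences for nonexceptional maps}\label{sec:nonex}

This section is devoted to the main case of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:nonex}
A nonexceptional map $f\in K(z)$ of degree $d\geq2$ admits no small abelian
sequence.
\end{theorem}

An \emph{invariant differential of weight $s\geq1$} for $g\in\Fbar(x)$ is a
nonzero $\omega=u(x)(dx)^s$, with $u\in\Fbar(x)$, such that $g^*\omega=\omega$;
explicitly, $(u\circ g)\,(g')^s=u$.

\begin{lemma}\label{lem:diagonal}
Let $f$ have good reduction at $v$, with $p>d$. Let $Z\supseteq\Delta$ be an
invariant curve with equation $A$, and let $r$ be the multiplicity of $y-x$ as a
factor of $\wt A(x,y)$. If $r\geq2$, then $\wt f$ has an invariant differential
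of weight $r-1$.
\end{lemma}
\begin{proof}
Let $V(x)=F_1(x,1)$ be the denominator of $f$; it is primitive. If $n$ exceeds
the degree of $A(x,y)$, then $V(x)^nV(y)^nA(f(x),f(y))$ is an integral
polynomial, and it vanishes wherever $A(x,y)$ does. Since $A$ is squarefree and
primitive, it follows that
\begin{equation}\label{eq:invariance}
 A(f(x),f(y))=A(x,y)B(x,y),\qquad B\in\OO[x,y,V(x)^{-1},V(y)^{-1}].
\end{equation}
The factor $y-x$ occurs once in $A$ and $r$ times in $\wt A$, so
\[
 A(x,x+t)=a(x)\,t+O(t^2),\qquad \wt A(x,x+t)=c(x)\,t^r+O(t^{r+1}),
\]
with nonzero $a\in\OO[x]$ and $c\in\Fbar[x]$. Substitute $y=x+t$ in
\eqref{eq:invariance} and in its reduction, and use
$f(x+t)=f(x)+f'(x)t+O(t^2)$. The coefficients of $t$ and of $t^r$, respectively,
give
\[
 (a\circ f)\,f'=a\cdot B(x,x),\qquad
 (c\circ\wt f)\,(\wt f')^r=c\cdot\wt B(x,x).
\]
The first identity is linear in $a$, so it also holds for a primitive scalar
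multiple $a_0$ of $a$. It then reduces to
$(\wt a_0\circ\wt f)\,\wt f'=\wt a_0\cdot\wt B(x,x)$, and both sides are nonzero
because $p>d$ implies $\wt f'\neq0$. Dividing the second identity by this one,
we find that $u=c/\wt a_0$ satisfies $(u\circ\wt f)\,(\wt f')^{r-1}=u$.
\end{proof}

\begin{remark}
For $f=z^d$ and $A=y^p-x^p$ we have $a=px^{p-1}$, $c=1$ and $r=p$. The lemma
returns $(dx/x)^{p-1}$, which is invariant because $d^{p-1}\equiv1\pmod p$.
\end{remark}

The next lemma is a version of the theorem of Buium \cite{Bui05}.

\begin{lemma}\label{lem:nodiff}
If $f$ is nonexceptional, then for all but finitely many $v$ the map $\wt f$ has
no invariant differential of any weight $s\geq1$.
\end{lemma}
\begin{proof}
Let $S=\mathcal P_f$ if $\#\mathcal P_f\leq4$, and otherwise let $S$ consist of
five points of $\mathcal P_f$. Discarding finitely many $v$, we may assume that
$f$ has good reduction, that $p>d$, and that reduction is injective on
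$S\cup f^{-1}(S)$. Suppose that $g=\wt f$ has an invariant differential $\omega$
of weight $s$, and put
\[
 \lambda(\alpha)=1+\frac{\ord_\alpha\omega}{s}\qquad(\alpha\in\P^1(\Fbar)).
\]
Since $p>d$, the map $g$ is tamely ramified, so
$\ord_\alpha(g^*\omega)=e_g(\alpha)\ord_{g(\alpha)}\omega+s(e_g(\alpha)-1)$.
Moreover, the divisor of $\omega$ has degree $-2s$. Hence $\lambda=1$ outside a
finite set, and
\begin{equation}\label{eq:lambda}
 \lambda(\alpha)=e_g(\alpha)\lambda(g(\alpha)),\qquad
 \sum_\alpha(1-\lambda(\alpha))=2.
\end{equation}

Iterating, we have $\lambda(\alpha)=e_{\iter gn}(\alpha)\lambda(\beta)$ for
$\alpha\in g^{-n}(\beta)$, so the sum of $\lambda$ over this fiber is
$d^n\lambda(\beta)$. If $\lambda(\beta)\neq0$, these sums are unbounded. Some
fiber then contains a point with $\lambda(\alpha)=1$, and $1/\lambda(\beta)$ is a
positive integer. Thus $\lambda$ takes values in
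$\{0,1,\frac12,\frac13,\ldots\}$, and by \eqref{eq:lambda} it differs from $1$ at
no more than four points. These points are exactly those of $\mathcal P_g$.
Indeed, a critical value $\beta$ of an iterate has $\lambda(\beta)\leq\frac12$,
while for any other $\beta$ the value $\lambda(\beta)$ is taken at all the
$d^3>4$ points of $g^{-3}(\beta)$, and so equals $1$.

It remains to lift $\lambda$ to characteristic zero. The Jacobian determinant of
$(F_0,F_1)$ cuts out the ramification divisor of $f$, and, as $p>d$, its
reduction cuts out that of $g$. Therefore
\begin{equation}\label{eq:ramification}
 e_g(\alpha)-1=\sum_{\wt P=\alpha}(e_f(P)-1).
\end{equation}
In particular, reduction maps $\mathcal P_f$ onto $\mathcal P_g$. It is
injective on $S$ and $\#\mathcal P_g\leq4$, so $S=\mathcal P_f$. Consequently
$f^{-1}(S)$ contains $S$ and all critical points of $f$. Define
$\nu(P)=1/\lambda(\wt P)$ for $P\in S$, with $1/0=\infty$, and $\nu(P)=1$ for
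$P\notin S$.

If $P\in f^{-1}(S)$, injectivity of reduction on this set gives
$\nu(P)=1/\lambda(\wt P)$ and, by \eqref{eq:ramification}, $e_f(P)=e_g(\wt P)$.
Then $\nu(f(P))=e_f(P)\nu(P)$ by \eqref{eq:lambda}. If $P\notin f^{-1}(S)$, the
same equality holds because its three terms are $1$. By
Theorem~\ref{thm:milnor}(1), $f$ is exceptional, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonex}]
Choose a place $v$ of good reduction with $K_v=\Q_p$ and $p>d$ for which the
conclusion of Lemma~\ref{lem:nodiff} holds. Suppose that there is a small abelian
sequence, take $q$ and $C$ from Proposition~\ref{prop:curve}, and let $W$ be the
invariant curve $\bigcup_{n\geq0}\iter{(f,f)}n(C)$. By Lemma~\ref{lem:lift}, $C$
dominates both factors, so both projections $W\to\P^1$ are finite and
surjective.

We claim that there is an invariant curve $Z\supseteq\Delta$ which, for
infinitely many $\alpha\in\Fbar$, contains a point outside $\Delta$ reducing to
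$(\alpha,\alpha)$. If $q=1$, take $Z=W\cup\Delta$; the claim follows from
Lemma~\ref{lem:lift}, since $C\cap\Delta$ is finite. If $q=p$, consider
\[
 \{(P,P'):(P,Q)\in W\text{ and }(P',Q)\in W\text{ for some }Q\}.
\]
This set is closed, being the projection of a closed subset of $(\P^1)^3$. It is
invariant, contains $\Delta$, and has finite fibers over the first factor. It
also contains the points $(a_1,a_2)$ supplied by Lemma~\ref{lem:lift}. So the
union $Z$ of its one-dimensional components is as claimed.

Write the equation of $Z$ as $A(x,y)=(y-x)A_1(x,y)$, with $A_1$ integral. The
points in the claim are zeros of $A_1$, so $\wt A_1(\alpha,\alpha)=0$ for
infinitely many $\alpha$. Hence $(y-x)^2$ divides $\wt A$. By
Lemma~\ref{lem:diagonal}, $\wt f$ has an invariant differential, contrary to the
choice of $v$.
\end{proof}

\section{Small abelian sequences for non-CM Latt\`es maps}\label{sec:lattes}

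In view of Theorem~\ref{thm:nonex}, the following result completes the proof of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:lattes}
A non-CM Latt\`es map $f\in K(z)$ of degree $d\geq2$ admits no small abelian
sequence.
\end{theorem}

We need a standard fact, whose proof we recall.

\begin{lemma}\label{lem:subgroup}
Let $E/\Kbar$ be a non-CM elliptic curve, and let $D\subset E^2$ be an
irreducible curve that dominates the first factor and is preperiodic under
$[2]$. There are integers $(a,b)\neq(0,0)$ such that $aP=bQ$ for all
$(P,Q)\in D$.
\end{lemma}
\begin{proof}
Choose $j\geq0$ and $k\geq1$ such that $[2^k]$ maps $[2^j]D$ onto itself. Let $X$
be the normalization of $[2^j]D$, with projections $\pi_1,\pi_2\colon X\to E$.
The induced map $\psi\colon X\to X$ satisfies $\pi_i\circ\psi=[2^k]\circ\pi_i$,
and $\pi_1$ is nonconstant, so $\deg\psi=4^k>1$. The Riemann--Hurwitz formula
for $\psi$ and for $\pi_1$ shows that $X$ has genus one. After a choice of
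origin, $X$ is isogenous to $E$, whence $\Hom(X,E)\simeq\Z$. Each $\pi_i$ is a
translate of a homomorphism, so $a\pi_1-b\pi_2$ is a constant $R$ for some
$(a,b)\neq(0,0)$. Composing with $\psi$ gives $2^kR=R$. Now multiply $a$ and $b$
by $2^j(2^k-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattes}]
After enlarging $K$ and conjugating, we may assume that $f$ is as in
Theorem~\ref{thm:milnor}(2), that $E$ is given by a Weierstrass equation over
$K$, and that $E[3]\subseteq E(K)$. Let $\hh E$ be the N\'eron--Tate height
attached to $(O)$. The function $x(P)\mapsto2\hh E(P)$ satisfies
\eqref{eq:height}, so it equals $\hh f$. As it does not depend on $m$ or $P_0$,
we may assume that $f(x(P))=x(2P)$.

Choose $v$ with $K_v=\Q_p$ and $p\geq5$ such that $f$ and the Weierstrass
equation have good reduction and the conclusion of Theorem~\ref{thm:irred}
holds. Frobenius acts trivially on $\wt E[3]$, so its trace is $2$ modulo $3$.
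The trace is thus nonzero, and by Hasse's bound it is prime to $p$. Hence $\wt E$
is ordinary. The kernel $E_1\subset E(\Kbar)$ of reduction therefore meets $E[p]$
in a group of order $p$; recall also that every torsion point of $E_1$ has
$p$-power order \cite[Chapters~IV, V and~VII]{Sil09}.

Suppose that there is a small abelian sequence, and take $q$ and $C$ from
Proposition~\ref{prop:curve}. Let $\phi$ be the endomorphism of $\wt E$, of
degree $q$, that raises coordinates to the $q$-th power. By Lemma~\ref{lem:lift},
there are infinitely many $(P,Q)\in(x,x)^{-1}(C)$, with distinct $\wt P$, such
that $x(\wt Q)=x(\phi(\wt P))$. Changing the sign of $Q$ where necessary, we get
$\wt Q=\phi(\wt P)$. Some irreducible component $D$ of $(x,x)^{-1}(C)$ contains
infinitely many of these pairs. It maps onto $C$ and dominates the first factor,
and it is preperiodic under $[2]$ because $C$ is preperiodic and $(x,x)$ is
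finite.

Take $(a,b)$ from Lemma~\ref{lem:subgroup}. The endomorphisms $[a]$ and
$[b]\circ\phi$ of $\wt E$ agree at infinitely many points, so they are equal.
Comparing degrees gives $a^2=b^2q$. As $p$ is not a square, $q=1$; then $\phi$ is
the identity and $a=b\neq0$. Thus $Q-P$ takes values in the finite set $E[a]$ on
$D$, and so is a constant torsion point $T$. It follows that
\[
 \gamma C=\{(x(P),x(P+\gamma T)):P\in E(\Kbar)\}\qquad(\gamma\in G_K),
\]
and $T\neq O$ because $C\neq\Delta$.

By Lemma~\ref{lem:lift} applied to $\gamma C$, we have
$\wt P+\wt{\gamma T}=\pm\wt P$ for infinitely many $\wt P$. The minus sign occurs
for at most four of them, so $\gamma T\in E_1$ for every $\gamma\in G_K$. In
particular, some multiple of $T$ has order $p$. Its conjugates generate a nonzero
$G_K$-stable subgroup of $E_1\cap E[p]$, which contradicts the choice of $p$.
\end{proof}

\end{document}
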